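\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.4cm,vmargin=3.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\IM}{Im}

\title{Flats in the Lagrangian Hofer metric without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\maketitle

\begin{abstract}
Zapolsky used Floer-theoretic spectral invariants to embed normed spaces isometrically into the Hamiltonian orbits of certain Lagrangian submanifolds. We give a short proof of his theorems, under weaker hypotheses. It rests on a count modulo $2$ of the solutions of an inhomogeneous Cauchy--Riemann equation on one fixed compact annulus.
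\end{abstract}

\section{Introduction and results}

Let $L$ be a closed connected Lagrangian in a symplectic manifold $(W,\omega)$, and write $\cL(L)$ for its orbit under compactly supported Hamiltonian diffeomorphisms. The Hofer distance on this orbit is
$$\rho(L',L'')=\inf\bigg\{\int_0^1\osc G_t\,dt\ \Big|\ \phi_G(L')=L''\bigg\}\,,$$
where $\osc=\max-\min$ and $\phi_G$ is the time-$1$ map of the Hamiltonian $G$. It is nondegenerate for tame $W$, by a theorem of Chekanov \cite{Che}. Zapolsky \cite{Zap} found configurations of Lagrangians which force $(\cL(L),\rho)$ to contain isometric copies of normed spaces. Our purpose is to prove his results directly.

\begin{defin}
A Lagrangian $L\subset W$ is weakly exact if $\omega$ vanishes on $\pi_2(W,L)$.
\end{defin}

\noindent For $\tau=(\tau_1,\dots,\tau_k)\in\R^k$ put $\tau_0=0$ and $\osc_0(\tau)=\max_{0\le j\le k}\tau_j-\min_{0\le j\le k}\tau_j$. Here is the main theorem.

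\begin{thm}\label{thm_1}
Let $L,L_0,\dots,L_k$ be closed connected weakly exact Lagrangians in a tame symplectic manifold. Suppose that $L_0,\dots,L_k$ are pairwise disjoint and that each of them meets $L$ transversely in an odd number of points. Then $(\R^k,\osc_0)$ embeds isometrically into $(\cL(L),\rho)$.
\end{thm}

\noindent This contains \cite[theorem 1.3]{Zap}. That statement assumes in addition that the Maslov indices of disks vanish, that each $L\cap L_j$ is a single point, and that every cylinder with one end on $L$ and the other on $L_j$ has zero area.

\begin{exam}
Plumb each of $T^*L_0,\dots,T^*L_k$ to $T^*L$ at an odd number of points, and let $W$ be the completion. The zero sections are exact in $W$, so the hypotheses hold.
\end{exam}

\begin{rem}
The proof in \cite{Zap}, which is the only earlier one known to us, uses three Floer theories. The homology of the pair $(L_j,L)$ supplies spectral invariants, that of a single Lagrangian shows that certain chords are contractible, and for closed $W$ the periodic theory enters through Schwarz's theorem \cite{Sch} on the actions of Hamiltonian loops. One must then establish the continuity, spectrality and shift properties of the invariants, and their independence of the isotopy. None of this is needed below. Our domain is compact and its conformal structure is fixed, so there is no breaking, gluing or asymptotic analysis. The analytic facts we quote, listed in subsection \ref{sec_annuli}, are among those already required to define Floer's boundary operator.
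\end{rem}

The same argument gives the infinite-dimensional result \cite[theorem 1.6]{Zap}, again with fewer assumptions.

\begin{thm}\label{thm_2}
Let $L,L'$ be closed connected weakly exact Lagrangians in a tame symplectic manifold, meeting transversely in an odd number of points. If $L'$ carries a closed $1$-form without zeros, then $(C^\infty_c(0,1),\osc)$ embeds isometrically into $(\cL(L),\rho)$.
\end{thm}

\subsection{Preliminaries and notations}

From now on $W$ is connected and tame, Lagrangians are closed and connected, and $L$ is weakly exact. We use tameness only in the following form. There is an almost complex structure $J$, which we fix, such that $|v|^2:=\omega(v,Jv)$ is positive for $v\neq0$, and such that:
\begin{itemize}
\item[(T)] for every compact $S\subset W$ and every $E>0$, the compact connected $J$-holomorphic curves of area at most $E$ with nonempty boundary contained in $S$ all lie in one compact subset of $W$.
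\end{itemize}
For tame, that is geometrically bounded, manifolds this is the usual consequence of monotonicity \cite[section 4]{Sik}. It also holds for manifolds convex at infinity, by the maximum principle. Since $L$ is weakly exact, all $J$-holomorphic spheres, and all $J$-holomorphic disks with boundary on $L$, are constant.

Hamiltonians are elements $K\in C_c^\infty([0,1]\times W)$, with no normalization imposed. Our signs are those of \cite{Zap}: the flow $\phi^t_K$ is generated by the field $X_{K_t}$ with $\omega(\cdot,X_{K_t})=dK_t$.

Let $D_+=\{z\in\C\,|\,|z|\le1,\ \IM z\ge0\}$. A path $\gamma\colon[0,1]\to W$ with ends on $L$ is \emph{contractible} if there is a map $w\colon D_+\to W$ with $w(e^{\pi it})=\gamma(t)$ and $w([-1,1])\subset L$. Its action
$$\cA_K(\gamma)=\int_0^1K_t(\gamma(t))\,dt-\int_{D_+}w^*\omega$$
does not depend on $w$, by weak exactness. For a variation $\xi$ of $\gamma$ with ends tangent to $L$ we have
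\begin{equation}\label{eq_variation}
d\cA_K(\gamma)\,\xi=\int_0^1\omega\big(\xi,X_{K_t}(\gamma)-\dot\gamma\big)\,dt\,.
\end{equation}
A \emph{chord} of $K$ is a path $\gamma$ with both ends on $L$ such that $\dot\gamma=X_{K_t}(\gamma)$.

\subsection{Proofs of main results}

Call a Lagrangian $Q$ \emph{admissible} if it meets $L$ transversely in an odd number of points and bounds no nonconstant $J$-holomorphic disk. The last condition is automatic if $Q$ is weakly exact. All the analysis goes into the next statement, which is proved in section \ref{sec_chords}.

\begin{prop}\label{prop_chord}
If $Q$ is admissible, then every Hamiltonian $K$ has contractible chords $\gamma_-,\gamma_+$ with
$$\cA_K(\gamma_-)\le\int_0^1\max_QK_t\,dt\,,\qquad \cA_K(\gamma_+)\ge\int_0^1\min_QK_t\,dt\,.$$
\end{prop}

\noindent It yields a lower bound for the Hofer distance at once.

\begin{lemma}\label{lemma_lower}
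If $Q,Q'$ are admissible and $H\in C_c^\infty(W)$, then $\rho(L,\phi_H(L))\ge\min_QH-\max_{Q'}H$.
\end{lemma}

\begin{proof}
Suppose that $\phi_G(L)=\phi_H(L)$. The Hamiltonian $K_t=G_t\circ\phi_H^t-H$ generates $(\phi^t_H)^{-1}\phi^t_G$, so $\phi_K(L)=L$. Its chords are therefore exactly the paths $t\mapsto\phi_K^t(q)$, $q\in L$. They form a connected smooth family, so by \eqref{eq_variation} any two contractible chords have the same action. Take $\gamma_+$ from the proposition applied to $Q'$, and $\gamma_-$ from the proposition applied to $Q$. Then
$$\int_0^1\min G_t\,dt-\max_{Q'}H\ \le\ \cA_K(\gamma_+)\ =\ \cA_K(\gamma_-)\ \le\ \int_0^1\max G_t\,dt-\min_QH\,.$$
Thus $\int_0^1\osc G_t\,dt\ge\min_QH-\max_{Q'}H$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_1}]
Choose smooth functions $H_1,\dots,H_k\colon W\to[0,1]$ with $H_j=1$ on $L_j$, whose supports are compact and disjoint from each other and from $L_0$. The function $H_\tau=\sum_j\tau_jH_j$ equals $\tau_j$ on $L_j$ for $j=0,\dots,k$, and all its values lie between the smallest and the largest of these numbers. Hence $\rho(L,\phi_{H_\tau}(L))\le\osc H_\tau=\osc_0(\tau)$. All the $L_j$ are admissible, so lemma \ref{lemma_lower} gives the opposite inequality. The flows of the $H_j$ commute and $\rho$ is invariant under Hamiltonian diffeomorphisms, whence
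$$\rho\big(\phi_{H_{\tau'}}(L),\phi_{H_{\tau}}(L)\big)=\rho\big(L,\phi_{H_{\tau-\tau'}}(L)\big)=\osc_0(\tau-\tau')\,.$$
So $\tau\mapsto\phi_{H_\tau}(L)$ is an isometric embedding.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_2}]
Let $\eta$ be the given $1$-form. In a Weinstein neighborhood of $L'$, take the vector field generating fiberwise translation by $\eta$ and cut it off away from $L'$. This gives a compactly supported smooth flow $\psi_\tau$ on $W$. Choose $\epsilon>0$ so small that for all $\tau\in[0,\epsilon]$ the following hold: $Q_\tau=\psi_\tau(L')$ is the graph of $\tau\eta$, and hence Lagrangian; $Q_\tau$ meets $L$ transversely in $\#(L\cap L')$ points; and the form $\psi_{-\tau}^*\omega$ tames $J$.

If $v$ is a $J$-holomorphic disk with boundary on $Q_\tau$, then $\psi_{-\tau}\circ v$ has boundary on $L'$. Therefore $\int v^*\psi_{-\tau}^*\omega=0$, and $v$ is constant. Thus each $Q_\tau$ is admissible.\footnote{Moving $L'$ to $Q_\tau$ changes the areas of disks by periods of $\tau\eta$, so weak exactness is not automatically inherited. This is why admissibility refers only to holomorphic disks.}

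As $\eta$ has no zeros, $(\tau,x)\mapsto\psi_\tau(x)$ embeds $[0,\epsilon]\times L'$ into $W$. So there is $H\in C^\infty_c(W)$ equal to $\tau/\epsilon$ on each $Q_\tau$. Given $f\in C_c^\infty(0,1)$, extend it by zero to $\R$. The function $f\circ H$ is compactly supported, is identically $\max f$ on one of the $Q_\tau$, and is identically $\min f$ on one of them. By lemma \ref{lemma_lower},
$$\osc f\le\rho(L,\phi_{f\circ H}(L))\le\osc(f\circ H)=\osc f\,.$$
Functions of $H$ Poisson commute, so we conclude as before that $f\mapsto\phi_{f\circ H}(L)$ is an isometric embedding.
\end{proof}

\subsection{Discussion}

The embeddings above are Zapolsky's. So is the idea of testing $L$ against two Lagrangians in order to cancel an unknown action, and lemma \ref{lemma_lower} is a version of \cite[lemma 1.11]{Zap}. What we add is proposition \ref{prop_chord} with its direct proof. In \cite{Zap} the chords run between $Q$ and $L$, and most of the work goes into comparing their actions for different $Q$ and different isotopies. Here both tests return chords from $L$ to itself, for the same Hamiltonian, and the chords come with contractions. The comparison then reduces to \eqref{eq_variation}.

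The tools have a history. Lemma \ref{lemma_exist} adapts to the annulus Gromov's argument for the inhomogeneous equation on the disk \cite{Gro}. Extracting a chord from a long cut-off Hamiltonian term, without forming any homology, is the method of Oh \cite{Oh}; Usher \cite[theorem 4.9]{Ush} uses an argument of this type for strips between two Lagrangians. Annuli with boundary on two Lagrangians appear in \cite{GL,BC,TV}. Our slit cylinder is the ``chimney'' of Albers \cite{Alb2}, used in \cite[section 2.3]{MVZ} to compare Lagrangian and Hamiltonian spectral invariants, except that its closed end is cut off and placed on $Q$, as for the half-cylinders of \cite{Alb1}. Proposition \ref{prop_chord} is thus the inequality one would expect from composing these two constructions of Albers, though neither is used in its proof. Finally, the change of taming form in the proof of theorem \ref{thm_2} is the device known as Fukaya's trick.

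\section{Chords from perturbed holomorphic annuli}\label{sec_chords}

In this section $Q$ is an admissible Lagrangian. We first show that every compactly supported perturbation of the Cauchy--Riemann equation for annuli between $L$ and $Q$ has a solution. We then choose perturbations whose solutions contain approximate chords.

\subsection{Existence of annuli}\label{sec_annuli}

Let $A$ be a compact Riemann surface diffeomorphic to an annulus, with boundary circles $\partial_LA$ and $\partial_QA$. Fix $p>2$. Let $\cB$ be the Banach manifold of maps $u\colon(A,\partial_LA,\partial_QA)\to(W,L,Q)$ of Sobolev class $W^{1,p}$ which are homotopic, through such maps, to a constant. By Stokes' theorem,
\begin{equation}\label{eq_area}
\int_Au^*\omega=0\qquad\text{for all }u\in\cB\,.
\end{equation}
A \emph{perturbation} is a smooth family of complex antilinear maps $\nu(z,x)\colon T_zA\to T_xW$, compactly supported in $A\times W$. Put
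$$\cM(\nu)=\{u\in\cB\,|\,\dbar_Ju=\nu(\cdot,u)\}\,.$$

We use three textbook facts.
\begin{enumerate}
\item \emph{Riemann--Roch} \cite[theorem C.1.10]{MS}. A real linear Cauchy--Riemann operator $W^{1,p}\to L^p$ on a rank $n$ complex bundle over $A$, with totally real boundary conditions of Maslov index $\mu$, is Fredholm of index $n\chi(A)+\mu$.
\item \emph{Elliptic regularity} \cite[theorems B.4.1, B.4.2]{MS}. Solutions of $\dbar_Ju=\nu(\cdot,u)$ of class $W^{1,p}$ with Lagrangian boundary conditions are smooth. If $\nu_m$ converges in $C^\infty$, then a sequence of corresponding solutions with values in a compact set and uniformly bounded first derivatives has a $C^\infty$-convergent subsequence. Both statements are local on the domain.\footnote{The cited theorems are applied to the graph of $u$, which is holomorphic for an almost complex structure on $A\times W$ determined by $J$ and $\nu$, with totally real boundary conditions \cite{Gro}.}
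\item \emph{Removal of singularities} \cite[theorem 4.1.2]{MS}. A $J$-holomorphic plane with finite area and relatively compact image extends to a $J$-holomorphic sphere. Such a half-plane, with boundary on a closed Lagrangian, extends to a disk.
\end{enumerate}

\begin{lemma}\label{lemma_exist}
For every perturbation $\nu$ the set $\cM(\nu)$ is nonempty.
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} We claim that if $\nu_m$ is a convergent sequence in a finite-dimensional space of perturbations, then any sequence $u_m\in\cM(\nu_m)$ has a $C^\infty$-convergent subsequence.

Let $S_0\subset W$ be a compact set containing $L\cup Q$, outside which all the $\nu_m$ vanish. In each of finitely many conformal charts $x+iy$ covering $A$, the equation reads $\partial_yu_m=J\partial_xu_m+b_m$, where $b_m$ is uniformly bounded and vanishes wherever $u_m\notin S_0$. Hence
$$\omega(\partial_xu_m,\partial_yu_m)\ge\tfrac12|\partial_xu_m|^2-\text{const}\,.$$
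Together with \eqref{eq_area}, this bounds $\|du_m\|_{L^2}$.

Let $S$ be a compact neighborhood of $S_0$. The set $u_m^{-1}(W\setminus\operatorname{int}S)$ lies in the interior of a compact subsurface of $u_m^{-1}(W\setminus S_0)$. On each component of this subsurface $u_m$ is $J$-holomorphic, of bounded area, and has boundary in $S$. By (T), the images of all the $u_m$ lie in one compact set.

Suppose that $\max|du_m|$ is unbounded, and rescale the domain by this factor around a point where the maximum is attained. Along a subsequence the rescaled perturbations tend to zero, and by (ii) the rescaled maps converge to a nonconstant $J$-holomorphic plane or half-plane. Its area is finite by the $L^2$ bound. In the case of a half-plane the boundary lies on $L$ alone or on $Q$ alone, because $\partial_LA$ and $\partial_QA$ are disjoint. By (iii) we obtain a nonconstant sphere, or a nonconstant disk on $L$ or on $Q$, and there are none. So the derivatives are bounded, and (ii) proves the claim.

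\emph{Step 2: the unperturbed equation.} Denote by $D$ the linearization of the equation at a solution. By (i) it is Fredholm of index $0$, for any perturbation: indeed $\chi(A)=0$, and the Maslov index is that of a constant map, namely zero.

By \eqref{eq_area}, the elements of $\cM(0)$ are constant, so $\cM(0)=L\cap Q$. At $q\in L\cap Q$ the kernel of $D$ consists of the $J_q$-holomorphic maps
$$\xi\colon(A,\partial_LA,\partial_QA)\to(T_qW,T_qL,T_qQ)\,.$$
The primitive $\frac12\omega_q(v,\cdot)$ of $\omega_q$ vanishes on Lagrangian subspaces, so $\int_A\xi^*\omega_q=0$. Thus $\xi$ is a constant, which lies in $T_qL\cap T_qQ=0$. Hence $D$ is invertible at every point of $\cM(0)$.

\emph{Step 3: parity.} Suppose that $\cM(\nu)=\varnothing$. By step 1, the set of pairs $(\lambda,u)$ with $\lambda\in[0,1]$ and $u\in\cM(\lambda\nu)$ is compact. At each such pair the cokernel of $D$ is spanned by finitely many smooth $(0,1)$-forms with values in $u^*TW$. Each of them equals $\nu'(\cdot,u)$ for some perturbation $\nu'$, since the graph of $u$ is embedded in $A\times W$. Spanning the cokernel is an open condition, so one finite-dimensional space $V$ of perturbations spans it at all these pairs.

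Let $B\subset V$ be a small open ball about $0$, and put
$$\mathcal N=\big\{(\nu',\lambda,u)\in B\times[0,1]\times\cB\ \big|\ u\in\cM(\lambda(\nu+\nu'))\big\}\,.$$
By step 1, if $B$ is small enough, then at every point of $\mathcal N$ we have $\lambda<1$ and $V$ spans the cokernel of $D$. The linearization in the variables $(\nu',u)$ is then onto: for $\lambda>0$ by the choice of $V$, and for $\lambda=0$ by step 2. So $\mathcal N$ is a smooth manifold of dimension $\dim V+1$, with boundary $B\times\{0\}\times(L\cap Q)$. By Sard's theorem the projection $\mathcal N\to B$ has a regular value. The fiber over it is a $1$-manifold, compact by step 1, whose boundary is $L\cap Q$. This is impossible, since $\#(L\cap Q)$ is odd.
\end{proof}

\subsection{The slit cylinder and the action estimate}

\begin{proof}[Proof of proposition \ref{prop_chord}]
Replacing $(\omega,J,K)$ by $(-\omega,-J,-K)$ preserves the hypotheses and the chords, and changes the sign of the action. So it suffices to find $\gamma_-$. We may also assume that $K_t=0$ for $t$ near $0$ and $1$. To arrange this, replace $K_t$ by $\theta'(t)K_{\theta(t)}$, where $\theta\colon[0,1]\to[0,1]$ is smooth, nondecreasing, and equal to $0$ near $0$ and to $1$ near $1$. This reparametrizes the chords, and changes neither their actions nor $\int_0^1\max_QK_t\,dt$.

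\emph{Step 1: the domain.} The map $z\mapsto1+z^2$ takes the open upper half-plane biholomorphically onto $\C\setminus[1,\infty)$. Therefore
$$A=\{z\in\C\,|\,\IM z\ge0,\ |1+z^2|\ge e^{-2\pi}\}\cup\{\infty\}$$
is a compact annulus with smooth boundary in the Riemann sphere. Let $\partial_LA=\R\cup\{\infty\}$, and let $\partial_QA$ be the other boundary circle. The formula
$$1+z^2=e^{2\pi(s+it)}$$
identifies $A\setminus\partial_LA$ conformally with the half-cylinder $[-1,\infty)\times\R/\Z$ slit along $[0,\infty)\times\{0\}$. The circle $\partial_QA$ becomes $\{s=-1\}$, while $\partial_LA$ consists of the two banks of the slit and the point $s=\infty$. For $\sigma>0$ the set $\{s\ge\sigma\}$, including $\infty$, is a closed half-disk. A holomorphic coordinate on it is $(1+z^2)^{-1/2}=e^{-\pi(s+it)}$, where $0\le t\le1$.

\emph{Step 2: an approximate chord.} For $R>0$ choose a smooth nonincreasing function $\beta(s)$, equal to $1$ for $s\le R$ and to $0$ for $s\ge R+1$. The form $\beta(s)X_{K_t}\otimes dt$ vanishes near $\partial_LA$, so its $(0,1)$-part is a perturbation on all of $A$. Lemma \ref{lemma_exist} provides a smooth $u\in\cB$ with
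$$\partial_su+J\big(\partial_tu-\beta(s)X_{K_t}(u)\big)=0\,.$$
Equivalently $J\partial_su=\partial_tu-\beta X_{K_t}(u)$, and so
\begin{equation}\label{eq_energy}
|\partial_su|^2=\omega(\partial_su,\partial_tu)-\beta(s)\,\partial_s\big(K_t(u)\big)\,.
\end{equation}
Integrate over $A$, use \eqref{eq_area}, and integrate by parts in $s$:
$$\iint|\partial_su|^2\,ds\,dt=\int_0^1K_t(u(-1,t))\,dt+\iint\beta'(s)K_t(u)\,ds\,dt\le\int_0^1\osc K_t\,dt=:C\,.$$
Consequently there is $\sigma\in(0,R)$ for which the path $\gamma_R=u(\sigma,\cdot)\colon[0,1]\to W$ satisfies
\begin{equation}\label{eq_approx}
\int_0^1|\dot\gamma_R-X_{K_t}(\gamma_R)|^2\,dt=\int_0^1|\partial_su(\sigma,t)|^2\,dt\le\frac CR\,.
\end{equation}
This path runs from one bank of the slit to the other, so its ends lie on $L$.

\emph{Step 3: its action.} The half-disk $\{s\ge\sigma\}$ contracts $\gamma_R$. Explicitly, define $w\colon D_+\to W$ by $w(re^{\pi it})=u(\sigma-\frac1\pi\log r,t)$ and $w(0)=u(\infty)$. This parametrization reverses orientation, so by \eqref{eq_area}
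$$\int_{D_+}w^*\omega=-\int_{\{s\ge\sigma\}}u^*\omega=\int_{\{s\le\sigma\}}u^*\omega\,.$$
Now integrate \eqref{eq_energy} over $\{s\le\sigma\}$, where $\beta=1$:
$$0\le\int_{D_+}w^*\omega-\int_0^1K_t(\gamma_R(t))\,dt+\int_0^1K_t(u(-1,t))\,dt\,.$$
Since $u(-1,t)\in Q$, it follows that
\begin{equation}\label{eq_action}
\cA_K(\gamma_R)\le\int_0^1\max_QK_t\,dt\,.
\end{equation}

\emph{Step 4: the limit.} Let $R\to\infty$. By \eqref{eq_approx}, the length of the part of $\gamma_R$ outside the supports of the $K_t$ tends to zero. So for large $R$ these paths stay in a fixed compact set, and $\dot\gamma_R$ is bounded in $L^2$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a path $\gamma_-$ with ends on $L$. By \eqref{eq_approx} the limit solves $\dot\gamma_-=X_{K_t}(\gamma_-)$, so it is a chord.

For large $R$ in the subsequence, join $\gamma_R(t)$ to $\gamma_-(t)$ by the short geodesic of a metric in which $L$ is totally geodesic. This is a homotopy of paths with ends on $L$, so $\gamma_-$ is contractible. The area of the homotopy tends to zero, because the paths have bounded lengths and their uniform distance tends to zero. Thus $\cA_K(\gamma_R)\to\cA_K(\gamma_-)$, and \eqref{eq_action} holds for $\gamma_-$ as well.
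\end{proof}

\noindent This completes the proofs of theorems \ref{thm_1} and \ref{thm_2}.

\end{document}
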